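# Luttinger-Liquid Bound on the Critical Temperature of the Dimensionally Induced Phase Transition of an Interacting Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the onset of Bose-Einstein condensation in a two-dimensional array of one-dimensional Bose gases coupled by a small hopping energy $J$. Hartree-Fock-Bogoliubov-Popov theory gives a critical temperature proportional to $J^{1/2}$, with or without interactions. We prove that this law fails as $J\to0$ for every repulsive interaction. Up to a logarithm, the critical temperature is at most of order $J^{2K/(4K-1)}$, where $K$ is the exact Luttinger parameter of one tube. This is the exponent predicted by bosonization combined with chain mean-field theory. Our proof uses neither approximation and applies to the microscopic Hamiltonian in the thermodynamic limit. A matching lower bound is not proved.

## I. Introduction

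Fluctuations prevent a one-dimensional Bose gas from condensing at any positive temperature. When many such gases are coupled by tunneling in an optical lattice, a three-dimensional condensate can form, as observed in Ref. [1]. This 1D-3D transition is characterized by the way the critical temperature $T_c$ vanishes with the hopping energy $J$.

Irsigler and Pelster [2] studied this question for the *hybrid model*

$$
H_J=\sum_j\int dz\Big[\tfrac12\partial_z\Psi_j^\dagger\partial_z\Psi_j+\tfrac g2\Psi_j^{\dagger2}\Psi_j^2\Big]-J\sum_{\langle jj'\rangle}\int dz\,\big(\Psi_j^\dagger\Psi_{j'}+\text{h.c.}\big). \tag{1}
$$

Here $j$ labels the tubes on a periodic square lattice, each tube is a ring, and $g>0$ is the one-dimensional interaction strength. We set $\hbar$, $k_B$ and the atomic mass to one, and take tube lengths to be integers in a fixed unit. Within Hartree-Fock-Bogoliubov-Popov (HFBP) theory, Ref. [2] finds $T_c\propto J^{1/2}$ as for the ideal gas, and concludes that the exponent is insensitive to interactions.

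A different approach treats each tube as a Luttinger liquid [3] and the hopping in mean-field approximation [4,5]. It predicts $T_c\propto J^\alpha$ with

$$
\alpha=\frac1{2-\eta}=\frac{2K}{4K-1},\qquad \eta=\frac1{2K}. \tag{2}
$$

Simulations of hard-core lattice bosons give an exponent near $0.63$, against the predicted $2/3$ [6]. Both predictions rest on uncontrolled approximations. The rigorous upper bounds on $T_c$ in Refs. [7,8] concern the isotropic dilute gas and compare it with the ideal gas. We know of no earlier proof that interactions change the exponent for Eq. (1).

To state our result, let $b_0$ annihilate an atom of zero momentum. In the grand-canonical state at chemical potential $\mu>0$ and temperature $T=1/\beta$, define

$$
\chi=\int_0^\beta d\tau\,\langle b_0(\tau)b_0^\dagger\rangle,\qquad 
\Phi(T)=\bar\beta^{\,2-\eta}(\ln\bar\beta)^{1+\eta},\qquad \bar\beta=\beta+2 .
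$$

We prove that for all $g,\mu>0$ there is a constant $C$ such that, for all $T>0$ and all sufficiently large arrays,

$$
C J\,\Phi(T)\le1\quad\Longrightarrow\quad \chi\le C\,\Phi(T). \tag{3}
$$

Let $T_c$ be the supremum of the temperatures with a nonzero condensate density in the thermodynamic limit, or zero if there are none. Then Eq. (3) implies, for small $J$,

$$
\boxed{\,T_c\le C\,\big[\,J\,\ln^{1+\eta}(1/J)\,\big]^{2K/(4K-1)}\,}. \tag{4}
$$

Throughout, $C$ and $c$ are positive constants that depend only on $g$ and $\mu$, locally uniformly in $\mu$.

In Sec. II we derive a Landau inequality from the Bethe ansatz. In Sec. III gauge invariance turns it into a bound on the density response, which controls the susceptibility of a single ring in Sec. IV. Section V compares the full array with that ring. The critical temperature follows in Sec. VI, and Sec. VII lists what remains open.

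## II. Bethe Ansatz Theory

Let $H$ be the Hamiltonian of one tube. On an interval of length $\ell\ge1$ with Neumann, Dirichlet or periodic boundary conditions,

$$
H\ge\nu N-C\nu^2\ell\qquad\text{for all }\nu\ge1. \tag{5}
$$

To see this, cut the interval into Neumann cells of length $\ell_0\le1$, group the atoms of each cell into pairs, and drop all other interactions. By scaling and concavity in $g$, each pair has energy at least $c/\ell_0$. Now choose $\ell_0$ of order $1/\nu$.

Apply Eq. (5) to $H/2$ with $\nu$ of order $1+T$, and bound the other half by its kinetic part. This gives the first of the bounds

$$
\ln\mathrm{Tr}\,e^{-\beta(H-\mu N)+(1+\beta)N}\le C(1+\beta)(1+T)\ell,\qquad
\langle e^{yN}\rangle\le e^{Cy(1+T)\ell}. \tag{6}
$$

The second holds for $0\le y\le1+\beta$ by Jensen's inequality, since the partition function is at least one. Both require only an upper bound on $\mu$.

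*Known facts.* Put $k(\lambda)=g/[\pi(g^2+\lambda^2)]$. There is a unique $q>0$ for which the solutions of

$$
\rho(\lambda)=\frac1{2\pi}+\int_{-q}^q k(\lambda-\lambda')\rho(\lambda')d\lambda',\qquad
\varepsilon(\lambda)=\frac{\lambda^2}2-\mu+\int_{-q}^qk(\lambda-\lambda')\varepsilon(\lambda')d\lambda'
$$

satisfy $\varepsilon(\pm q)=0$. The density, pressure, sound velocity and Luttinger parameter are

$$
n=\int_{-q}^q\rho,\qquad p=-\frac1{2\pi}\int_{-q}^q\varepsilon,\qquad v=\frac{\varepsilon'(q)}{2\pi\rho(q)},\qquad K=\frac{\pi n}v .
$$

They are smooth in $\mu$, with $p'=n$, $n'>0$ and $1<K<\infty$ [3,9,10]. The differentiated equation for $\varepsilon$ has a positive kernel on odd functions. Hence $\varepsilon'(\lambda)\ge\lambda$ for $\lambda\ge0$, and $|\varepsilon(\lambda)|\ge\frac q2\big||\lambda|-q\big|$.

On a ring of length $L$, a complete set of eigenstates is labeled by the $N$-element sets $S\subset\mathbb Z+\frac{N+1}2$ [11,12]. The rapidities are the unique real solution of

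$$
Z(\lambda_I)=I,\qquad Z(\lambda)=\frac{L\lambda}{2\pi}+\frac1\pi\sum_{I'\in S}\arctan\frac{\lambda-\lambda_{I'}}g .
$$

The energy is $E=\frac12\sum_S\lambda_I^2$ and the momentum is $P=\frac{2\pi}L\sum_SI$.

*Excitation energy.* Let $L$ be large, and define $\lambda_I=Z^{-1}(I)$ for unoccupied $I$ as well. Let $B$ be the block of all $I$ with $|\lambda_I|\le q$. We call the elements of $S\triangle B$ excitations, denote their number by $x$, and set $w=\sum_{S\triangle B}|\varepsilon(\lambda_I)|$. As in Ref. [11], we express the bare energies through $\varepsilon$:

$$
E-\mu N+pL=\sum_S\varepsilon(\lambda_I)-\int_{-q}^q\varepsilon Z'=w+O(1/L). \tag{7}
$$

For the last step, recall that a compactly supported $F$ satisfies $|\sum_IF(I)-\int F|\le\operatorname{Var}F$. If $F$ is continuous, the difference is also at most $\operatorname{Var}F'$. For $F=\min(\varepsilon,0)\circ Z^{-1}$ we have $\operatorname{Var}F'\le C/L$, because $Z'\ge L/2\pi$ and $|Z''|\le Z'/g$.

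The first of these summation rules shows that $Z'$ solves the integral equation for $L\rho$ up to an error $O(1+x)$. The integral operator has norm below one, so

$$
Z'=L\rho+O(1+x)\ \text{ on }[-q,q],\qquad N=nL+O(1+x). \tag{8}
$$

This argument works for any bounded value of $q$.

Take for $S$ the centered block with $N=\lfloor nL\rfloor$, and apply Eq. (8) with $q$ replaced by the largest rapidity $q_N\le\pi N/L$. Then $x=0$. Since $\int_{-q}^q\rho$ increases with $q$ at a rate of at least $1/\pi$, we obtain $q_N=q+O(1/L)$. This state therefore has $w\le C/L$. Thus the lowest eigenvalue of $H-\mu N$ is $\Omega=-pL+O(1/L)$, and

$$
\mathcal H:=H-\mu N-\Omega=w+O(1/L),\qquad \mathcal H\ge0 .
$$

*Landau inequality.* By Eq. (5), $\mathcal H\ge N$ whenever $N>C_0L$, for a suitable $C_0$. Suppose $1\le N\le C_0L$, so that $Z'\le CL$.

The edges $I_+=\max B+\frac12$ and $I_-=\min B-\frac12$ lie within $\frac12$ of $Z(\pm q)$. Assign each excitation to the nearer edge, call its distance from that edge $d_I$, and put $D=\sum d_I$. Each half-integer distance occurs at most four times, so $x\le C\sqrt D$. Moreover $w\ge c(D-x/2)/L$. Therefore

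$$
D\le C(1+Lw),\qquad x+|N-nL|\le C\sqrt{1+Lw}. \tag{9}
$$

Let $N_\pm$ be the number of particles minus the number of holes at each edge, and let $D_\pm$ be the corresponding part of $D$. Then

$$
\sum_SI=\tfrac12\big[(I_++N_+)^2-(I_--N_-)^2\big]+\big(D_+-\tfrac12N_+^2\big)-\big(D_--\tfrac12N_-^2\big).
$$

The first term is a sum of $N$ consecutive quantum numbers and hence a multiple of $N$. Also $0\le D_\pm-N_\pm^2/2\le D_\pm$. Thus $P$ lies within $2\pi D/L$ of a multiple of $2\pi N/L$.

If $w$ is small, every excitation has $\lambda_I=\pm q+O(w)$. There $|\varepsilon'|=\varepsilon'(q)[1+O(w)]$, and Eqs. (8) and (9) give $Z'=L\rho(q)[1+O(w+1/L)]$. Consequently

$$
2\pi vD/L\le w+C\big(w^2+\sqrt{w/L}+1/L\big).
$$

For any sufficiently large multiple $a$ of $L/N$, we conclude that

$$
\frac va\,\big|1-e^{iaP}\big|\le\Big(1+\frac Ca\Big)\mathcal H+C\sqrt{\mathcal H/L}+\frac CL . \tag{10}
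$$

The case $w\ge2v/a$ is trivial, and otherwise $w^2\le Cw/a$. This is a form of Landau's criterion that allows for umklapp excitations.

*Partition function.* For $C\le\beta\le L$ we have

$$
1\le\mathcal Z(\beta):=\mathrm{Tr}\,e^{-\beta\mathcal H}\le CL^2e^{CL/\beta}. \tag{11}
$$

Indeed, a state with $N\le C_0L$ is determined by the two edges, for which there are $O(L^2)$ choices, and by four sets of distances. By Eq. (9), the sum over these sets is at most $C\prod_d(1+e^{-c\beta d/L})^4\le Ce^{CL/\beta}$. The states with $N>C_0L$ contribute at most $e^{-(\beta-1)C_0L}\mathcal Z(1)$, which is at most one by Eq. (6).

## III. Density Response

*Local particle number.* For every arc $\mathcal A$ of the ring, including the whole ring, we claim that

$$
\pm\big(N_{\mathcal A}-n|\mathcal A|\big)\le C(1+|\mathcal A|)^{1/2}(\mathcal H+1). \tag{12}
$$

Let $\omega(\ell)$ be the lowest eigenvalue of $H-\mu'N$ on a Neumann interval of length $\ell$, where $\mu/2\le\mu'\le2\mu$. We first show that

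$$
\omega(\ell)\ge-p(\mu')\ell-C. \tag{13}
$$

Dilation shows that $\omega$ is nonincreasing, so Eq. (5) settles the case $\ell\le3$. For $\ell>3$, let $N_\partial$ count the atoms within unit distance of the ends. Cutting off the two end cells gives

$$
H-\mu'N-N_\partial\ge\omega(\ell-2)-C\ge\omega(\ell)-C .
$$

Hence $\langle N_\partial\rangle\le C$ in the ground state.

Following Robinson [13], extend this state by reflection over a unit distance at each end. In each coordinate multiply by $\sin[\pi(1+z)/4]$ for $|z|\le1$, and by the analogous factor at the other end. This preserves the norm, does not increase the interaction, and adds at most $C\langle N_\partial\rangle$ to the kinetic energy. The result is a Dirichlet state on an interval of length $\ell+2$. Tiling a long ring with copies of it shows that its energy is at least $-p(\mu')(\ell+2)$, which proves Eq. (13).

Now cut the ring at the ends of $\mathcal A$ and use Eq. (13) with $\mu'=\mu\pm y$ inside and $\mu'=\mu$ outside. This gives

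$$
\mathcal H\ge\pm y\,(N_{\mathcal A}-n|\mathcal A|)-Cy^2|\mathcal A|-C .
$$

The choice $y=c(1+|\mathcal A|)^{-1/2}$ yields Eq. (12).

Let $1\le r\le L$. We say that a smooth function $f$ on the ring $|z|\le L/2$ has *order* $m$ if $|f^{(j)}(z)|\le C_j(r+|z|)^{-m-j}$ for all $j$. Write $X_f=\int f(\hat n-n)\,dz$, where $\hat n=\Psi^\dagger\Psi$. The function $f$ is the constant $f(L/2)$ plus a superposition of indicator functions of the arcs between $0$ and $z$, with weight of modulus $|f'(z)|\,dz$. So for $m\ge1$, Eq. (12) gives

$$
\pm X_f\le Cr^{1/2-m}(\mathcal H+1). \tag{14}
$$

*Slowly varying potentials.* Let $u$ have order one and zero mean. Let $r_0\le r\le L$, where $r_0$ is a large constant, and put $\delta=r^{-1/10}+(r/L)^{1/2}$. The central estimate is

$$
\mathcal H-vX_u\ \ge\ -\frac n2\int u^2\,dz-\frac{C\delta}r . \tag{15}
$$

The main term is the local density approximation with compressibility $n/v^2$. It is only of size $1/r$, so cutting the ring is too crude to prove Eq. (15).

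Let $\psi$ be a real normalized ground state of $\mathcal H_u=\mathcal H-vX_u$, with definite $N$ and energy $E_u$. In the rest of this section, brackets without subscript refer to $\psi$. By Eq. (14),

$$
\mathcal H\le2(\mathcal H_u-E_u)+1 . \tag{16}
$$

Hence $\mathcal E:=\langle\mathcal H\rangle\le1$, and $N=nL+O(\sqrt L)$ by Eq. (9).

We need a concentration bound, which we obtain by Herbst's method. Let $f$ have order one, and consider the normalized state proportional to $e^{yX_f/2}\psi$ with $|y|\le\sqrt r$. The ground-state representation and Eq. (14) give

$$
\langle\mathcal H_u-E_u\rangle_y=\frac{y^2}8\Big\langle\int f'^2\hat n\Big\rangle_y\le Cr^{-2}\langle\mathcal H+1\rangle_y .
$$

With Eq. (16) this implies $\langle\mathcal H\rangle_y\le2$. By Eq. (14), $|\partial_y\ln\langle e^{yX_f}\rangle|=|\langle X_f\rangle_y|\le Cr^{-1/2}$. Therefore

$$
\big\langle e^{\pm\sqrt r\,X_f}\big\rangle\le C. \tag{17}
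$$

Choose a multiple $a$ of $L/N$ with $r^{1/10}\le a\le2r^{1/10}$. Then Eq. (10) becomes

$$
\frac va\big|1-e^{iaP}\big|\le\mathcal H+C\delta\,(\mathcal H+1/r). \tag{18}
$$

We test this inequality on the twisted state $\phi=e^{i\sum_i\theta(z_i)}\psi$, where $\theta'=\kappa u$ and the bounded number $\kappa\ge1$ is fixed below. The phase $\theta$ is periodic because $u$ has zero mean. Since $\psi$ is real, Eq. (14) gives

$$
\langle\mathcal H\rangle_\phi=\mathcal E+\frac{\kappa^2}2\Big\langle\int u^2\hat n\Big\rangle\le\mathcal E+\frac{\kappa^2n}2\int u^2+Cr^{-3/2}.
$$

Let $u_+$ and $u_-$ be the averages of $u$ over $[z,z+a]$ and $[z-a,z]$, and put $Y_\pm=a\kappa X_{u_\pm}$. Write $\psi_a=e^{iaP}\psi$ for the translated state. Then

$$
\operatorname{Im}\langle\phi,e^{iaP}\phi\rangle=\int\psi\,\psi_a\sin Y_+
=\tfrac12\langle\sin Y_++\sin Y_-\rangle-\tfrac12\int(\psi_a-\psi)^2\sin Y_+ . \tag{19}
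$$

For the first term, Eq. (17) gives $\langle|Y_\pm|^3\rangle\le Ca^3r^{-3/2}$. The functions $(u_\pm-u)/a$ have order two, so $|\langle X_{u_\pm}-X_u\rangle|\le Car^{-3/2}$. The first term thus equals $a\kappa\langle X_u\rangle+O(a\delta/r)$.

For the second term, Eq. (18) gives $\|\psi_a-\psi\|^2\le Ca(\mathcal E+1/r)$. The region $|Y_+|\le r^{-1/4}$ therefore contributes at most $Ca\delta(\mathcal E+1/r)$. By Eq. (17), the remaining region contributes at most $Ce^{-r^{1/4}/a}$, which is negligible.

Inserting these estimates into Eq. (18), and using $\int u^2\le C/r$, we find

$$
\kappa v\langle X_u\rangle\le(1+C_1\delta)\,\mathcal E+\frac{\kappa^2n}2\int u^2+\frac{C\delta}r ,
$$

where $C_1$ does not depend on $\kappa$. We choose $\kappa=1+C_1\delta$ and divide by $\kappa$. Since $E_u=\mathcal E-v\langle X_u\rangle$, this proves Eq. (15).

## IV. Susceptibility of a Single Tube

We now use a complex gauge transformation of McBryan-Spencer type [14,15], which here depends on imaginary time. Define

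$$
f_r(z)=-\eta\ln\big|1-e^{2\pi(iz-r)/L}\big| .
$$

This function has zero mean, and its Fourier series gives

$$
\int(\partial_rf_r)^2dz=\int(\partial_zf_r)^2dz=\frac{2\pi^2\eta^2}{L(e^{4\pi r/L}-1)}\le\frac{\pi\eta^2}{2r}.
$$

For $s\ge0$ with $R=r_0+vs\le L$, put $F_r=f_r-f_{2R-r}$ for $r_0\le r\le R$. Then $F_R=0$, and both $\partial_rF_r$ and $\partial_zF_r$ have order one.

Consider $\phi(t)=e^{\pm X_{F_r}}e^{-t\mathcal H}\phi(0)$ with $r=R-vt$, in a sector of fixed $N$. The Hermitian part of $e^{X_F}\mathcal He^{-X_F}$ is $\mathcal H-\frac12\int F'^2\hat n$. So, with $u=\mp\partial_rF_r$,

$$
\frac d{dt}\ln\|\phi\|=\Big\langle vX_u+\tfrac12\int F_r'^2\,\hat n-\mathcal H\Big\rangle_\phi .
$$

By Eq. (14), replacing $\hat n$ by $n$ in the second term costs at most $Cr^{-3/2}(\mathcal H+1)$. Applying Eq. (15) to $u/(1-Cr^{-3/2})$ then gives

$$
\frac d{dt}\ln\|\phi\|\le\frac{\pi n\eta^2}{2r}+C\Big(\frac\delta r+\frac1{\sqrt{rR}}\Big).
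$$

The error has a bounded integral over $r_0\le r\le R$. Since $\pi n\eta^2/2v=\eta/4$, the function $F=F_{r_0}$ satisfies

$$
\big\|e^{\pm X_F}e^{-s\mathcal H}\big\|\le C(1+s)^{\eta/4},\qquad e^{-F}\le C(1+s)^{-\eta}\ \text{ on }[0,1]. \tag{20}
$$

Write $b[f]=\int f\Psi\,dz$, and let $\mathbb 1$ be the indicator function of $[0,1]$. Then

$$
b[\mathbb 1]=e^{-X_F}\,b[\mathbb 1e^{-F}]\,e^{X_F}.
$$

By Eq. (12), the middle factor obeys $\|b[\mathbb 1e^{-F}]\phi\|^2\le C(1+s)^{-2\eta}\langle\phi,(\mathcal H+1)\phi\rangle$. For $\phi=e^{X_F}e^{-(s+1)\mathcal H}\phi_0$ with $\|\phi_0\|=1$, we have

$$
\langle\phi,\mathcal H\phi\rangle=\operatorname{Re}\big\langle\phi,\,e^{X_F}e^{-s\mathcal H}\,\mathcal He^{-\mathcal H}\phi_0\big\rangle+\tfrac12\Big\langle\phi,\int F'^2\hat n\,\phi\Big\rangle .
$$

By Eq. (14), the last term is at most $\frac12\langle\phi,\mathcal H\phi\rangle+C\|\phi\|^2$. Equation (20) thus gives $\langle\phi,(\mathcal H+1)\phi\rangle\le C(1+s)^{\eta/2}$. Collecting the three factors, we obtain

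$$
\big\|e^{-s\mathcal H}\,b[\mathbb 1]\,e^{-s\mathcal H}\big\|\le Cs^{-\eta/2},\qquad1\le s\le cL . \tag{21}
$$

The exponent is the one in Haldane's law [3]. What matters here is that Eq. (21) is an operator bound and therefore applies to thermal states.

Take a ring of length

$$
L=\lceil A\bar\beta\ln\bar\beta\rceil, \tag{22}
$$

where the constant $A$ is fixed in Sec. V, and call its susceptibility $\chi_R$. Its zero mode $b_0$ is $L^{-1/2}$ times a sum of $L$ translates of $b[\mathbb 1]$. For large $\beta$ put $s=\min\{\tau/2,\,(\beta-\tau)/2,\,\beta/(8\ln\beta)\}$. If $s\ge1$, Hölder's inequality and Eq. (21) give

$$
\langle b_0(\tau)b_0^\dagger\rangle\le CLs^{-\eta}\,\frac{\mathcal Z(\beta-4s)}{\mathcal Z(\beta)} .
$$

By logarithmic convexity, the ratio is at most $\mathcal Z(\beta/2)^{8s/\beta}$. This is bounded, because Eq. (11) gives $\ln\mathcal Z(\beta/2)\le C\ln\beta$.

If $s<1$, convexity in $\tau$ and Eq. (6) give $\langle b_0(\tau)b_0^\dagger\rangle\le\langle N\rangle+1\le C(1+T)L$. The same estimate covers all $\tau$ when $\beta$ is bounded. Integrating over $\tau$, we arrive at

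$$
\chi_R\le C\,\Phi(T)\qquad\text{for all }T>0. \tag{23}
$$

## V. Hopping Between the Tubes

*A correlation inequality.* Consider two Bose-Hubbard models on the same finite set of sites. They have the same on-site energies and the same repulsion $U>0$, but different nonnegative symmetric hopping matrices $t$ and $t'$. Their susceptibility matrices $\Gamma_{ij}=\int_0^\beta\langle b_i(\tau)b_j^\dagger\rangle d\tau$ and $\Gamma'_{ij}$ are symmetric and nonnegative. We show that, entry by entry,

$$
\Gamma\le\Gamma'+\Gamma'\,|t-t'|\,\Gamma, \tag{24}
$$

where the absolute value is also taken entry by entry.

This is an inequality of Simon-Lieb type [16]. Heeney, Lis, Ryan and Ueltschi [17] recently proved such inequalities for dimers and for the spin-$\frac12$ XY model. We use a variant of their switching argument and transfer it to bosons with finite repulsion.

For a nonnegative matrix $W$, let $G_{\mathsf{ab}}$ be the permanent with row $\mathsf a$ and column $\mathsf b$ deleted, divided by $\operatorname{per}W>0$. For two such matrices,

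$$
G_{\mathsf{ab}}\le G'_{\mathsf{ab}}+\sum_{\mathsf c,\mathsf d}G'_{\mathsf{ac}}\,|W-W'|_{\mathsf{dc}}\,G_{\mathsf{db}} . \tag{25}
$$

To prove this, view permanents as sums over matchings of rows with columns. Split each edge into a common edge of weight $\min(W,W')$ and a private edge that carries the excess. Superimpose a matching for $W$ that omits $\mathsf a$ and $\mathsf b$ with a perfect matching for $W'$. Their union contains an alternating path from $\mathsf a$ to $\mathsf b$.

If all edges of this path are common, exchange them between the two matchings. This produces the first term of Eq. (25). Otherwise, let the first private edge join row $\mathsf d$ to column $\mathsf c$. Delete it and exchange the preceding edges. Whichever matching contained that edge, the matching for $W'$ now omits $\mathsf a,\mathsf c$ and the one for $W$ omits $\mathsf d,\mathsf b$. Given the deleted edge, the operation can be undone by following the path from $\mathsf a$. It is therefore injective, which proves Eq. (25).

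Now divide imaginary time into steps $\tau_0$, and give each site at each time $Q=\lceil1/(U\tau_0)\rceil$ slots. Let $h$ be the one-particle Hamiltonian, including $-\mu$. Define $W$ as the identity plus the matrix that takes any slot of site $j$ to any slot of site $i$ at the next time, with weight $(1-\tau_0h)_{ij}/Q$. These weights are nonnegative for small $\tau_0$. Summing over the occupied slots gives

$$
\operatorname{per}W=\sum_N\mathrm{Tr}_N\big[\mathcal Q\,(1-\tau_0h)^{\otimes N}\big]^{\beta/\tau_0},\qquad
\mathcal Q=\prod_i\prod_{l=0}^{n_i-1}\Big(1-\frac lQ\Big),
$$

where $n_i$ are the occupation numbers. For slots at different times, the same counting shows that $QG_{\mathsf{ab}}$ is the normalized trace with $b^\dagger$ inserted at $\mathsf a$ and $b$ inserted at $\mathsf b$.

At fixed $N$ we have $\mathcal Q=1-\frac12\tau_0U\sum_in_i(n_i-1)+O(\tau_0^2)$. The bound $\mathcal Q\le e^{-\sum_in_i(n_i-1)/2Q}$ controls the sum over $N$. Hence, for $\mathsf a$ at site $i$, the sum of $\tau_0G_{\mathsf{ab}}$ over all slots and times of site $j$ tends to $\Gamma_{ij}$ as $\tau_0\to0$. Equal times contribute only $O(\tau_0)$. Summing Eq. (25) in this way proves Eq. (24).

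*Comparison with one ring.* Discretize the tubes with spacing $\Delta$, so that the longitudinal hopping is $t_z=1/(2\Delta^2)$ and $U=g/\Delta$. In a finite volume, the thermal quantities used below converge to their continuum values as $\Delta\to0$. This is the standard lattice approximation: the contact term is an infinitesimal form perturbation, and the cell argument for Eq. (5) controls the sum over $N$ uniformly in $\Delta$.

Choose a segment of length $L$ in one tube. Removing all bonds that leave it produces a Dirichlet box with matrix $\Gamma^D$ and end sites $i_\pm$. Joining these end sites produces the ring of Sec. IV. By translation invariance, the row sums of $\Gamma$ for the array and for the ring are $\chi$ and $\chi_R$.

Let $\chi_D$ and $\zeta$ be the averages of $\sum_j\Gamma^D_{ij}$ and $t_z(\Gamma^D_{ii_+}+\Gamma^D_{ii_-})$ over the sites $i$ of the central unit interval. Apply Eq. (24) to the array and the box, and its transpose to the box and the ring. The row sums give

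$$
\chi\le\chi_D+(4J\chi_D+\zeta)\,\chi,\qquad\chi_D\le(1+\zeta)\,\chi_R .
$$

Since $\chi$ is finite in a finite volume, it follows that

$$
\zeta\le\tfrac14\ \text{ and }\ J\chi_R\le\tfrac1{10}\quad\Longrightarrow\quad\chi\le5\chi_R . \tag{26}
$$

It remains to bound $\zeta$. In the occupation basis, the field operators and the imaginary-time evolution have nonnegative matrix elements. The repulsion therefore enters the equation of motion with a definite sign, and $(h\Gamma^D)_{ji}\le\delta_{ji}$.

Test this inequality against a smooth nonnegative function of $j$ that equals one at an end of the box and vanishes beyond unit distance from it. Summation by parts gives $\zeta\le C\Theta$, uniformly in $\Delta$, where

$$
\Theta=\int_0^\beta d\tau\,\big\langle b[\mathbb 1_{\rm ends}](\tau)\,b[\mathbb 1_{\rm center}]^\dagger\big\rangle_D .
$$

The indicator functions refer to the two end cells and the central cell, all of unit length.

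Treat each end separately by conjugating with $e^{\pm\xi\sum_iz_i}$, where $0<\xi\le1$. The Hermitian part of the transformed Hamiltonian is at least $H-\xi^2N$. By Trotter's formula and Hölder's inequality, the anti-Hermitian part can be dropped [15]. Using also $\|b[f]\|\le\|f\|_2\sqrt N$ on $N$-particle states, we get

$$
\Theta\le C\beta e^{-\xi L/2}\big\langle(N+1)e^{\beta\xi^2N}\big\rangle_D .
$$

In the continuum limit, Eq. (6) bounds the right-hand side by

$$
C(1+\beta)L\,e^{-\xi L/2+C(1+\beta)\xi^2L}.
$$

Choose $\xi=c/(1+\beta)$. With $L$ as in Eq. (22), the bound is at most $CA\bar\beta^{\,3-cA}$, where $C$ and $c$ are independent of $A$. We fix $A$ so large that $\zeta<1/4$ at every temperature, once $\Delta$ is small.

## VI. Critical Temperature

Equations (23) and (26) prove Eq. (3) for all arrays whose tubes are longer than $L$ and whose transverse sides are at least three.

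To pass to the condensate, we use the sign of the repulsion in the equation of motion once more:

$$
\partial_\tau\langle b_0(\tau)b_0^\dagger\rangle\le(\mu+4J)\,\langle b_0(\tau)b_0^\dagger\rangle .
$$

The value at $\tau=\beta$ is the condensate number, so

$$
\langle b_0^\dagger b_0\rangle\le T\,e^{\beta\max(\mu+4J,\,0)}\,\chi .
$$

Under the condition in Eq. (3), this is bounded independently of the volume. The one-body density matrix is translation invariant with a nonnegative kernel, so no other mode has a larger occupation. There is therefore no condensate when $CJ\Phi(T)\le1$. Since $\Phi$ decreases with $T$, solving this condition for $T$ proves Eq. (4).

In Ref. [2] the density is held fixed rather than $\mu$. Let the mean density per tube be $n$, and let $\alpha$ be given by Eq. (2) at this density. Then for every $\alpha'<\alpha$ and all sufficiently small $J$,

$$
T_c(n,J)\le J^{\alpha'} . \tag{27}
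$$

For the proof, note that the hopping term is bounded by $4JN$, and that $0\le\ln\mathcal Z(\beta)\le\ln\mathcal Z(1)\le CL$ for $\beta\ge1$. Thus the pressure per unit tube length tends to $p(\mu)$ as $T,J\to0$. By convexity, the chemical potential is arbitrarily close to its ground-state value when $T\le T_0$ and both $T_0$ and $J$ are small. There Eq. (3) applies with uniform constants and with an exponent arbitrarily close to $\eta$.

For $T\ge T_0$, positivity of the double commutator,

$$
\big\langle[b_0,[H_J-\mu N,b_0^\dagger]]\big\rangle=2gn-4J-\mu\ge0,
$$

bounds $\mu$ from above. For bounded $\beta$, nothing more was needed in Eqs. (23) and (26). This proves Eq. (27).

Finally, we compare with the HFBP result. Since $K$ is finite for every $g>0$,

$$
\alpha-\frac12=\frac1{8K-2}>0,\qquad\text{and hence}\qquad\lim_{J\to0}\frac{T_c}{\sqrt J}=0 .
$$

The exponent $1/2$ is therefore excluded at any fixed repulsion, however weak. For $\gamma=g/n\ll1$ one has $K\simeq\pi/\sqrt\gamma$ [3,9], so $\alpha-\frac12\simeq\sqrt\gamma/(8\pi)$. In the Tonks-Girardeau limit, $\alpha$ tends to $2/3$. For $K>21/4$ the shift is smaller than the 5% fitting error quoted in Ref. [2]. Our result is asymptotic and does not exclude an effective exponent close to $1/2$ at intermediate hopping.

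## VII. Conclusion and Outlook

For every repulsive interaction and every density, the critical temperature of the hybrid model vanishes faster than the ideal-gas and HFBP law $J^{1/2}$. Up to a logarithm at fixed chemical potential, it obeys the Luttinger-liquid prediction as a rigorous upper bound, with the exact Bethe-ansatz value of $K$.

Three questions remain open. First, we have not shown that the array condenses below the temperature in Eq. (4), so equality of the exponent with $\alpha$ remains a prediction. Second, the logarithm comes from the length of the comparison ring in Eq. (22), and we do not expect it to be physical. Third, the comparison in Sec. V also applies to the pure lattice model of Ref. [2], but the single-chain estimates of Secs. II–IV rely on the continuum Bethe ansatz and would have to be replaced.

## References

1. A. Vogler, R. Labouvie, G. Barontini, S. Eggert, V. Guarrera, and H. Ott, Phys. Rev. Lett. **113**, 215301 (2014).
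2. B. Irsigler and A. Pelster, arXiv:1612.08920.
3. F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).
4. K. B. Efetov and A. I. Larkin, Sov. Phys. JETP **39**, 1129 (1974).
5. A. F. Ho, M. A. Cazalilla, and T. Giamarchi, Phys. Rev. Lett. **92**, 130405 (2004); M. A. Cazalilla, A. F. Ho, and T. Giamarchi, New J. Phys. **8**, 158 (2006).
6. G. Bollmark, N. Laflorencie, and A. Kantian, arXiv:2005.02364.
7. R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).
8. P. T. Nam, T. T. Nguyen, I. Stuhl, and Y. Suhov, arXiv:2611.21916.
9. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, Phys. Rev. **130**, 1616 (1963).
10. V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993), Chap. I.
11. C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).
12. T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).
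13. D. W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, 1971).
14. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
15. T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
16. B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980).
17. L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, arXiv:2612.37706.
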